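\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\def\GG{{\mathcal{G}}}
\def\DD{{\mathcal{D}}}
\def\OO{{\mathcal{O}}}
\def\Q{{\mathbb{Q}}}
\def\PP{{\mathbb{P}}}
\def\pr{{\mathrm{pr}}}
\def\id{{\mathrm{id}}}

\newtheorem{theo}{Theorem}

\begin{document}

\title[Newton's formula and curves with a $g^r_d$]{Newton's formula and cycles on the Jacobian of a curve with a $g^r_d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Herbaut's relations between the tautological cycles on the Jacobian of a curve with a $g^r_d$. They come from Newton's formula for a product of $d$ quantities in terms of their power sums, applied to the $d$ points of a moving divisor and to the Pontryagin product. The same argument gives the relations of van der Geer and Kouvidakis.
\end{abstract}

\maketitle

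\section{Introduction}\label{int}
This note gives a new proof of the main theorem of \cite{herbaut}. We fix the notation in 1.1 and state the theorem in 1.2. The earlier proofs are reviewed in 1.3, and the present one is outlined in 1.4.

\subsection{}
For a smooth projective complex variety $X$, let $A(X)$ be the ring of cycles with rational coefficients modulo algebraic equivalence. We fix a smooth projective complex curve $C$ of genus $g\geq 2$, its Jacobian $J$, and an Abel--Jacobi embedding $\iota:C\to J$. The addition $m:J\times J\to J$ defines the Pontryagin product $\alpha*\alpha'=m_*(\alpha\times\alpha')$ on $A(J)$. Multiplication by an integer $k$ on $J$ is also written $k$.

By a theorem of Beauville \cite{beauville86}, $A^p(J)$ is the direct sum of the subspaces $A^p_{(s)}(J)$ on which every $k_*$ acts as $k^{2g-2p+s}$. The class $[C]$ of $\iota(C)$ has components $C_{(a)}\in A^{g-1}_{(a)}(J)$, which are zero unless $0\leq a\leq g-1$. Thus
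\begin{equation}\label{decomposition}
k_*[C]\ =\ \sum_{a=0}^{g-1}k^{a+2}\,C_{(a)}\ .
\end{equation}

\subsection{}
The classes $C_{(a)}$ generate the tautological ring of $J$ under the Pontryagin product \cite{beauville04}, and linear systems on $C$ impose relations on them. Colombo and van Geemen \cite{cvg} found that a pencil of degree $d$ forces $C_{(a)}=0$ for $a\geq d-1$. Herbaut treated the case of a $g^r_d$, a linear system of degree $d$ and of any dimension $r\geq1$.

\begin{theo}[Herbaut]\label{main}
Suppose that $C$ carries a $g^r_d$, and put
\[
\beta(d,b_1,\ldots,b_r)=\sum_{i_1=1}^{d}\cdots\sum_{i_r=1}^{d}(-1)^{i_1+\cdots+i_r}\binom{d}{i_1+\cdots+i_r}\,i_1^{b_1}\cdots i_r^{b_r}\ .
\]
Then, for every $s\geq0$, we have in $A^{g-r}_{(s)}(J)$
\[
\sum_{\substack{a_1,\ldots,a_r\geq0\\ a_1+\cdots+a_r=s}}\beta(d,a_1+1,\ldots,a_r+1)\ C_{(a_1)}*\cdots*C_{(a_r)}\ =\ 0\ .
\]
\end{theo}

\noindent This is theorem 1 of \cite{herbaut}, where the system is assumed to be base point free. We will not need that assumption.

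\subsection{}
We know of three earlier proofs. Herbaut computes the classes of all the truncations of the linear system in the symmetric products of $C$. This takes the general position theorem, a transversality argument and an induction over set partitions.

Van der Geer and Kouvidakis \cite{gk} apply the Grothendieck--Riemann--Roch theorem to a sequence of bundles $V_k$ of rank $d$ on $\PP^r\times J$. They eliminate the Todd class by studying the dependence on $k$, and then apply the Fourier transform. The outcome is a different set of relations (theorem \ref{factorial} below), from which theorem \ref{main} follows by a combinatorial appendix due to Zagier. Moonen \cite{moonen} and Fu and Herbaut \cite{fh} carried this method over to rational equivalence.

Moonen and Polishchuk \cite[theorem 9.1]{mp} obtain the relations as an application of their structure theory for the Chow groups of the symmetric products of $C$. Their argument rests on a section which lifts classes from the infinite symmetric product to the finite ones, constructed by means of an algebra of geometric operators.

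\subsection{}
The proof below uses only pullbacks and pushdowns of graphs and of one divisor, together with Newton's formula
\begin{equation}\label{newton}
\prod_{j=1}^d(1+z_jx)\ =\ \exp\Big(\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\,(z_1^k+\cdots+z_d^k)\,x^k\Big)\ ,
\end{equation}
which holds for elements $z_j$ of any commutative $\Q$-algebra. We take for $z_1,\ldots,z_d$ the points of a moving divisor, seen as cycles on $J$ which depend on a parameter. Along the linear system their product is constant, and their $k$-th power sum is $d+h\,k_*[C]$, where $h$ is the hyperplane class. The coefficient of $h^r$ in (\ref{newton}) then gives the following statement.

\begin{theo}\label{series}
Endow $A(J)$ with the Pontryagin product, and set
\[
L(x)\ =\ \sum_{k\geq1}\frac{(-1)^{k-1}}{k}\ k_*[C]\ x^k\ \in\ A(J)[[x]]\ .
\]
If $C$ carries a $g^r_d$, then $(1+x)^dL(x)^r$ is a polynomial of degree less than $d$.
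\end{theo}

\noindent Theorem \ref{main} is just the vanishing of the coefficient of $x^d$. After a reminder in section \ref{reminder}, we prove theorem \ref{series} in section \ref{powersums} and write out this coefficient in section \ref{relations}. Section \ref{variants} contains variants which the proof does not need.

Several ingredients come from earlier work. The constancy of the Abel--Jacobi map on the linear system is the source of the relations in \cite{cvg} and \cite{herbaut}. The incidence divisor, and the idea of taking the coefficient of $h^r$ in an exponential known to be a polynomial, are in \cite{gk}, where (\ref{newton}) is applied to the Chern roots of $V_k$. Up to a change of variable, theorem \ref{series} is the strengthened form of Herbaut's relations stated in Zagier's appendix. Newton's identities for Pontryagin products of fixed points of an Abelian variety are used in \cite[section 4]{fh} and by Voisin \cite[proposition 2.4]{voisin}. Our contribution is to apply them to the moving points themselves. No vector bundle, Todd class or Fourier transform then intervenes, and the numbers $\beta$ appear directly.

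\section{Reminder about the Pontryagin product with parameters}\label{reminder}
Everything in this section is standard. All varieties are smooth and projective.

\subsection{}
We write $\Gamma_f\in A(S\times X)$ for the class of the graph of a morphism $f:S\to X$. Given $\varphi:S'\to S$ and $\psi:X\to X'$, we shorten $(\varphi\times\id)^*$ to $\varphi^*$ and $(\id\times\psi)_*$ to $\psi_*$. The rules for composing correspondences \cite[proposition 16.1.1]{fulton} give
\begin{equation}\label{rules}
\varphi^*\psi_*=\psi_*\varphi^*\ ,\qquad \varphi^*\Gamma_f=\Gamma_{f\circ\varphi}\ ,\qquad \psi_*\Gamma_f=\Gamma_{\psi\circ f}\ .
\end{equation}

\subsection{}
Let $B(S)$ be the space $A(S\times J)$ endowed with the Pontryagin product over $S$,
\[
\alpha*\alpha'\ =\ m_*(\pr_{12}^*\alpha\cdot\pr_{13}^*\alpha')\ ,
\]
where the intersection is taken on $S\times J\times J$. It is a commutative $\Q$-algebra whose unit is the class of $S\times\{0\}$ (see for instance \cite[section 1]{mp}). We need three of its properties.

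\smallskip
\noindent a) \emph{Each pullback $\varphi^*:B(S)\to B(S')$ is a homomorphism of algebras.} Indeed it commutes with $\pr_{12}^*$, $\pr_{13}^*$ and intersections, and with $m_*$ by (\ref{rules}).

\smallskip
\noindent b) \emph{For $f,f':S\to J$ we have $\Gamma_f*\Gamma_{f'}=\Gamma_{f+f'}$.} Indeed the preimages of the two graphs in $S\times J\times J$ meet transversally along the graph of $(f,f')$.

\smallskip
\noindent c) \emph{For $\xi,\xi'\in A(S)$ and $\alpha,\alpha'\in A(J)$ we have $(\xi\times\alpha)*(\xi'\times\alpha')=(\xi\cdot\xi')\times(\alpha*\alpha')$.} Indeed both sides equal $m_*\big((\xi\cdot\xi')\times\alpha\times\alpha'\big)$.

\smallskip
From now on, products, powers and exponentials in $A(J)$ and $B(S)$ refer to the Pontryagin product.

\section{Power sums of the points of a divisor}\label{powersums}
In this section we prove theorem \ref{series}. Let $C_d$ be the $d$-th symmetric product of $C$, which is smooth, and let $\DD\subset C_d\times C$ be the universal divisor \cite[chapter IV, \S2]{acgh}. Let $u:C_d\to J$ be the morphism $y_1+\cdots+y_d\mapsto\iota(y_1)+\cdots+\iota(y_d)$. We define
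\[
N_k=(k\iota)_*[\DD]\ \in B(C_d)\quad(k\geq0)\ ,\qquad
E(x)=\exp\Big(\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\,N_k\,x^k\Big)\ .
\]
Let $\GG\simeq\PP^r$ be the given $g^r_d$. We pull the series $E(x)$ back by the sum map and by the inclusion:
\[
C^d\ \xrightarrow{\ \ \sigma\ \ }\ C_d\ \xleftarrow{\ \ \gamma\ \ }\ \GG\ .
\]

\subsection{}\label{split}
The pullback of $\DD$ to $C^d\times C$ is the sum of the graphs of the $d$ projections $\pi_j:C^d\to C$. Put $z_j=\Gamma_{\iota\circ\pi_j}\in B(C^d)$. By (\ref{rules}) and b),
\begin{equation}\label{onproduct}
\sigma^*N_k\ =\ z_1^k+\cdots+z_d^k\qquad\textrm{and}\qquad\sigma^*\Gamma_u\ =\ z_1\cdots z_d\ .
\end{equation}
Hence $\sigma^*E(x)=\prod_j(1+z_jx)$, by a) and (\ref{newton}). The morphism $\sigma\times\id_J$ is finite of degree $d!$, so $\sigma^*$ is injective by the projection formula. Therefore \emph{$E(x)$ is a polynomial of degree $d$ with leading coefficient $\Gamma_u$.}

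\subsection{}\label{restrict}
Choose $D\in\GG$ and independent sections $s_0,\ldots,s_r$ of $\OO_C(D)$ which span $\GG$. The pullback of $\DD$ to $\GG\times C$ is the divisor of the section $\sum t_is_i$ of $\OO_{\GG}(1)\boxtimes\OO_C(D)$, where the $t_i$ are the coordinates on $\GG$. So if $H$ is the hyperplane class of $\GG$,
\[
\gamma^*[\DD]\ =\ [\GG]\times D\ +\ H\times[C]\ .
\]
We regard $B(\GG)$ as an $A(J)$-algebra through $\alpha\mapsto[\GG]\times\alpha$, and we put $h=H\times[0]$, so that $h^j\alpha=H^j\times\alpha$ by c). All points of $J$ are algebraically equivalent to the origin. Applying $(k\iota)_*$ to the last formula and using (\ref{rules}), we thus get
\begin{equation}\label{onsystem}
\gamma^*N_k\ =\ d\ +\ h\,k_*[C]\ .
\end{equation}
By a), it follows that
\begin{equation}\label{key}
\gamma^*E(x)\ =\ (1+x)^d\,\exp\big(hL(x)\big)\ .
\end{equation}
The divisors of $\GG$ are linearly equivalent, so $u\circ\gamma$ is constant and $\gamma^*\Gamma_u=1$. By \ref{split}, the series (\ref{key}) is therefore a monic polynomial of degree $d$.

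\subsection{}\label{push}
Let $\rho:\GG\times J\to J$ be the projection. For $\alpha\in A(J)$, the class $\rho_*(h^j\alpha)$ is $\alpha$ if $j=r$ and zero otherwise. In particular $\rho_*1=0$, because $r\geq1$. Applying $\rho_*$ to the coefficients of (\ref{key}), we find that $\frac{1}{r!}(1+x)^dL(x)^r$ is a polynomial of degree less than $d$. This proves theorem \ref{series}.\qed

\section{Relations between the components of the curve}\label{relations}
We now deduce theorem \ref{main}. Write $|i|$ for $i_1+\cdots+i_r$. Since $\binom{d}{d-|i|}=\binom{d}{|i|}$, the vanishing of the coefficient of $x^d$ in $(-1)^r(1+x)^dL(x)^r$ reads
\[
\sum_{1\leq i_1,\ldots,i_r\leq d}\ \frac{(-1)^{|i|}}{i_1\cdots i_r}\binom{d}{|i|}\ {i_1}_*[C]*\cdots*{i_r}_*[C]\ =\ 0\ .
\]
Substituting (\ref{decomposition}) in each factor gives
\[
\sum_{a_1,\ldots,a_r\geq0}\beta(d,a_1+1,\ldots,a_r+1)\ C_{(a_1)}*\cdots*C_{(a_r)}\ =\ 0\ .
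\]
As $k$ is a group homomorphism, $k_*$ respects the Pontryagin product. A term with $a_1+\cdots+a_r=s$ is thus an $r$-dimensional class on which $k_*$ acts as $k^{2r+s}$, that is, an element of $A^{g-r}_{(s)}(J)$. The sum of these subspaces is direct, so for each $s$ the corresponding terms add up to zero. This proves theorem \ref{main}.\qed

\section{Other forms of the relations}\label{variants}

\subsection{}
Replacing the $z_j$ by their logarithms gives the form in which the relations are usually quoted, with no appeal to Zagier's appendix. The case $r=1$ is the theorem of Colombo and van Geemen.

\begin{theo}[van der Geer and Kouvidakis]\label{factorial}
If $C$ carries a $g^r_d$, then for every $s\geq d-2r+1$
\[
\sum_{\substack{a_1,\ldots,a_r\geq0\\ a_1+\cdots+a_r=s}}(a_1+1)!\cdots(a_r+1)!\ \ C_{(a_1)}*\cdots*C_{(a_r)}\ =\ 0\ .
\]
\end{theo}

\begin{proof}
For $f=\sum c_kz^k\in\Q[z]$ put $N(f)=\sum c_kN_k$. By (\ref{onproduct}), (\ref{onsystem}) and (\ref{decomposition}),
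\[
\sigma^*N(f)=\sum_{j=1}^df(z_j)\ ,\qquad
\gamma^*N(f)=f(1)+h\sum_{a=0}^{g-1}\frac{\partial^{a+2}f(e^t)}{\partial t^{a+2}}\Big|_{t=0}\ C_{(a)}\ .
\]
Let $\lambda(z)$ be the Taylor polynomial of order $g+1$ of $\log z$ at $z=1$. Then $\lambda(e^t)\equiv t$ modulo $t^{g+2}$, so $\gamma^*N(\lambda^k)=k!\,h\,C_{(k-2)}$ for all $k\geq1$. By (\ref{newton}), the series $\exp\big(-\sum_{k\geq1}N(\lambda^k)x^k/k\big)$ is mapped by $\sigma^*$ to $\prod_j(1-\lambda(z_j)x)$, so it is a polynomial of degree at most $d$. The same is then true of its image under $\rho_*\gamma^*$, which is
\[
\frac{(-1)^r}{r!}\Big(\sum_{a\geq0}(a+1)!\ C_{(a)}\,x^{a+2}\Big)^r\ .
\]
The theorem expresses the vanishing of the coefficient of $x^{s+2r}$.
\end{proof}

\subsection{}
In section \ref{powersums}, algebraic equivalence served only to identify the points of $J$ with the origin. Let us work instead modulo rational equivalence, still with rational coefficients. Write $D=o_1+\cdots+o_d$ and let $w_j$ be the class of the point $\iota(o_j)$. The term $d$ in (\ref{onsystem}) becomes $w_1^k+\cdots+w_d^k$, and $\rho_*\gamma^*\Gamma_u$ is still zero. So
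\[
(1+w_1x)\cdots(1+w_dx)\ L(x)^r
\]
is a polynomial of degree less than $d$ over the Chow ring of $J$ with its Pontryagin product. Its coefficient of $x^d$ gives the relations written in \cite[section 4]{fh}.

\subsection{}
Section \ref{reminder} makes no use of inverses in $J$. We may therefore replace $J$ by the monoid $\coprod_{n\geq0}C_n$, the algebra $B(S)$ by $\bigoplus_nA(S\times C_n)$, and $\iota$ by the identification $C=C_1$. Now $u$ is the identity of $C_d$, so $\rho_*\gamma^*\Gamma_u$ is the class of $\GG$ in $A(C_d)$. Formula (\ref{onsystem}) becomes $\gamma^*N_k=d\,o^k+h\,\delta_k$, where $o$ is the class of a point of $C_1$ and $\delta_k$ is the class of the curve $\{ky\mid y\in C\}$ in $C_k$. Hence the class of $\GG$ is the coefficient of $x^d$ in
\[
\frac{1}{r!}\,(1+ox)^d\,\Big(\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\,\delta_k\,x^k\Big)^r\ .
\]
This recovers the case $n=d$ of \cite[theorem 2]{herbaut}, the formula from which Herbaut derived theorem \ref{main}.

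\end{document}
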